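\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\FA}{\R\langle x,x^*\rangle}
\newcommand{\df}[1]{\textbf{#1}}

\begin{document}

\title[Real principal left ideals]{A short proof of the criterion for real principal left ideals in a free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left ideal $I$ of the free $*$-algebra $\FA$ is real if $\sum a_i^*a_i\in I+I^*$ forces every $a_i$ into $I$. Cimpri\v c, Helton, Klep, McCullough and Nelson determined when this happens for a principal left ideal whose generator is homogeneous, or is analytic plus antianalytic. Their proof rests on degree bounds for finitely generated left ideals, on Gram matrices, and on unique factorization.

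We prove their theorem from the definitions, using none of these tools. The proof applies one divisibility lemma twice to the same identity, with the roles of its two arguments exchanged. We also give a self-contained proof of their theorem on monomial ideals, without the general real Nullstellensatz.
\end{abstract}

\maketitle

\section{Introduction}

We first fix terminology and record two elementary facts. We then state the theorems and explain how the proofs differ from the earlier ones.

\subsection{Real Ideals and Their Zeros}

Let $\FA$ be the algebra of real polynomials in the noncommuting letters $x_1,\dots,x_g,x_1^*,\dots,x_g^*$. Its involution $*$ reverses words and exchanges $x_j$ with $x_j^*$. A polynomial is \df{analytic} if it involves no starred letter, and \df{antianalytic} if it involves no unstarred letter. A \df{sum of squares} is a finite, possibly empty, sum $\sum a_i^*a_i$. A left ideal $I$ is \df{real} if
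\[
\sum a_i^*a_i\in I+I^*\quad\Longrightarrow\quad a_i\in I\ \text{ for all } i.
\]

A \df{zero} of $I$ is a pair $(X,\xi)\in(\R^{n\times n})^g\times\R^n$, for some $n$, such that $p(X)\xi=0$ for all $p\in I$. The ideal has the \df{left Nullstellensatz property} if it contains every polynomial vanishing at all its zeros. Such an ideal is real, because $\sum a_i^*a_i\in I+I^*$ gives $\sum\|a_i(X)\xi\|^2=0$ at each zero. The real Nullstellensatz of \cite{CHMN} is the converse for finitely generated left ideals. It motivates the question of which ideals are real, but we shall not use it.

Write $H_n$ for the span of the words of length $n$, and call a homogeneous polynomial a \df{form}. The \df{leading form} $p'$ of $p\ne0$ is its homogeneous part of highest degree. We set $\deg 0=-\infty$. The following two facts are all we need about $\FA$.

\begin{enumerate}[\rm (A)]
\item A word of length $k+m$ splits in exactly one way into words of lengths $k$ and $m$, so multiplication identifies $H_k\otimes H_m$ with $H_{k+m}$. Hence $\FA$ is a domain and $(pq)'=p'q'$. Also, the words occurring in a product of two forms are exactly the concatenations of a word of the first with a word of the second.

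\item Let $\sigma=\sum a_i^*a_i$, with the $a_i$ not all zero, and let $w$ be a longest word occurring in the $a_i$, say of length $n$. The coefficient of $w^*w$ in $\sigma$ is positive, being the sum of the squares of the coefficients of $w$ in the $a_i$. Hence $\deg\sigma=2n$ and $\sigma'=\sum_{\deg a_i=n}(a_i')^*a_i'$.
\end{enumerate}

\subsection{Main Results}

The two theorems below are due to Cimpri\v c, Helton, Klep, McCullough and Nelson \cite[Theorems 1.4 and 1.5]{CHKMN}. Our main concern is the second.

\subsubsection*{Monomial ideals}
A \df{left monomial ideal} is one generated by words. A word is \df{left unshrinkable} if it has no prefix $uu^*$ with $u$ a nonempty word. This notion goes back to Lance and Tapper; see \cite{Tap}.

\begin{theorem}\label{thm:mono}
A left monomial ideal is real exactly when it has a generating set of left unshrinkable words. If the ideal is finitely generated, these conditions are also equivalent to the left Nullstellensatz property.
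\end{theorem}

In \cite{CHKMN} the second assertion is deduced from the real Nullstellensatz. In Section \ref{sec:mono} both assertions are obtained from one explicit linear functional.

\subsubsection*{Principal ideals}

\begin{theorem}\label{thm:main}
Let $0\ne p\in\FA$ and $I=\FA\,p$. Consider the condition
\begin{equation}\label{eq:bad}
p=(s+q)f,\qquad s\text{ a nonconstant sum of squares},\quad q^*=-q,
\end{equation}
where $s,q,f\in\FA$.
\begin{enumerate}[\rm (1)]
\item If $p$ is homogeneous, then $I$ fails to be real if and only if $p$ can be written as in \eqref{eq:bad}.
\item For arbitrary $p$, condition \eqref{eq:bad} implies that $I$ is not real.
\item If $p=a+b^*$ is nonconstant, with $a$ and $b$ analytic, then $I$ fails to be real if and only if $p=a-a^*+c$ $($equivalently, $p=b^*-b+c)$ for some $c\in\R\setminus\{0\}$.
\end{enumerate}
\end{theorem}

Constants are excluded from (3), as they are in \cite[\S3.4]{CHKMN}, because a nonzero constant generates the real ideal $\FA$.

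The theorem is proved in Section \ref{sec:prin}, which is independent of Section \ref{sec:mono}. The test in terms of irreducible factors, \cite[Theorem 3.11]{CHKMN}, is recovered afterwards as Corollary \ref{cor:factors}.

\subsubsection*{Comparison with the earlier proof}
The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{CHKMN}. It first reduces the problem to identities $\sum a_i^*a_i=f^*p+p^*f$ with $\deg f<\deg p$. This step imports two degree bounds, \cite[Theorem 2.5 and Proposition 2.18]{CHMN}, which depend on a structure theory for finitely generated left ideals and their complements. (Nelson \cite{Nel} later extended and refined that theory, using right chip spaces and monomial orders.) A Gram matrix computation, unique factorization of forms, and an induction on the number of irreducible factors then lead to (1). Part (3) needs an irreducibility lemma in addition.

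Our Lemma \ref{lem:div} is \cite[Lemma 3.9]{CHKMN} with one more conclusion made explicit, namely that the common factor divides each $a_i$, and with a shorter proof. The main new observation is that in this form the lemma also proves the degree bound. Applied with $p'$ as the divisor it excludes $\deg f\ge\deg p$, and applied with $f'$ as the divisor it produces the required factorization. So the structure theory is not needed, and irreducible factors never enter. The devices of reducing modulo $I$, cancelling leading terms, and splitting off the last letters of a word are already present in \cite[\S2]{CHMN}. The easy part (2) is proved by the same identity as in \cite{CHKMN}.

\section{Monomial Ideals}\label{sec:mono}

The two observations on words that open the proof are from \cite{CHKMN}. Positive functionals supported on the words $w^*w$ were used for two-sided ideals by Popovych \cite{Pop}. The passage from a functional to matrices is the usual truncated Gelfand--Naimark--Segal construction; cf.~\cite{HMP,CHMN}.

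\begin{proof}[Proof of Theorem \ref{thm:mono}]
A left monomial ideal $I$ is spanned by the words that end in a generator. It is generated by those of its words that have no proper suffix in $I$. If $I$ is real, these words are left unshrinkable: $uu^*v\in I$ gives $(u^*v)^*(u^*v)\in I$, and so $u^*v\in I$.

Conversely, let $I\neq\FA$ be generated by left unshrinkable words. For a word $w$,
\begin{equation}\label{eq:word}
w\notin I\quad\Longrightarrow\quad w^*w\notin I.
\end{equation}
Indeed, a suffix of $w^*w$ that is longer than $w$ equals $uw$ for a nonempty suffix $u$ of $w^*$. It then begins with $uu^*$, so it is not a generator.

Fix $N$ and real numbers $t_0,\dots,t_N$. Define a linear functional $L$ by $L(w^*w)=t_n$ for each word $w\notin I$ of length $n\le N$, and $L=0$ on all other words. Then $L(a^*)=L(a)$, and $L$ vanishes on $I+I^*$ by \eqref{eq:word}. The matrix $G_n=\big(L(u^*w)\big)$, indexed by the words outside $I$ of length at most $n$, has the form
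\[
G_0=[t_0],\qquad
G_n=\begin{bmatrix}G_{n-1}&B_n\\ B_n^T&t_n\,\mathrm{Id}\end{bmatrix},
\]
where $G_{n-1}$ and $B_n$ depend only on $t_0,\dots,t_{n-1}$. Choosing the $t_n$ successively large enough makes $G_N$ positive definite. Thus $\langle[a],[b]\rangle=L(b^*a)$ is an inner product on the finite-dimensional space
\[
E=\{[a]\mid \deg a\le N\}\subseteq\FA/I.
\]
If $\sum a_i^*a_i\in I+I^*$, take $N\ge\max\deg a_i$ and apply $L$ to get $\sum\|[a_i]\|^2=0$. So $I$ is real.

Suppose in addition that $I$ has finitely many generators, and let $p\notin I$. Take $N$ at least the degree of $p$ and of every generator. For each letter $y$ define an operator $T_y$ on $E$ by $\langle T_y[a],[b]\rangle=L(b^*ya)$. Then $T_{y^*}=T_y^*$, and $T_y[a]=[ya]$ when $\deg a<N$. With $X_j=T_{x_j}$ and $\xi=[1]$, it follows that $a(X)\xi=[a]$ whenever $\deg a\le N$. So $(X,\xi)$, written in an orthonormal basis, is a zero of $I$ with $p(X)\xi\ne0$. Hence $I$ has the left Nullstellensatz property. We saw in the introduction that this property implies reality.
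\end{proof}

\section{Principal Left Ideals}\label{sec:prin}

Throughout this section $p\ne0$ and $I=\FA\,p$.

\subsection{A Divisibility Lemma}

\begin{lemma}\label{lem:div}
Let $u,v$ be nonzero forms with $\deg u\le\deg v$, and suppose
\begin{equation}\label{eq:uv}
u^*v+v^*u=\sum a_i^*a_i,
\end{equation}
where the sum may be empty and the $a_i$ are forms of degree $\frac12(\deg u+\deg v)$. Then there are forms $r$ and $b_i$ with
\[
v=ru,\qquad a_i=b_iu,\qquad r+r^*=\sum b_i^*b_i.
\]
\end{lemma}

\begin{proof}
Let $m=\deg u$ and choose a linear map $\pi\colon H_m\to H_m$ with kernel $\R u$. For $n\ge m$ define $\rho=\mathrm{id}\otimes\pi$ on $H_n=H_{n-m}\otimes H_m$. The kernel of $\rho$ on $H_n$ is $H_{n-m}u$. Since $\rho$ acts only on the last $m$ letters, $\rho(yz)=y\rho(z)$ for all forms $y$ and all $z\in H_n$.

Applying $\rho$ to \eqref{eq:uv} gives
\begin{equation}\label{eq:once}
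u^*\rho(v)=\sum a_i^*\rho(a_i).
\end{equation}
Taking adjoints and applying $\rho$ again gives
\[
0=\rho(v)^*\rho(u)=\sum\rho(a_i)^*\rho(a_i).
\]
So every $\rho(a_i)$ is zero by (B), and then $\rho(v)=0$ by \eqref{eq:once}. That is, $a_i=b_iu$ and $v=ru$. Substitute these in \eqref{eq:uv} and cancel $u^*$ and $u$.
\end{proof}

\begin{prop}\label{prop:lead}
If $I$ is not real, then there are a polynomial $f$ and a nonconstant form $r$ such that $f^*p+p^*f$ is a nonzero sum of squares, $p'=rf'$, and $r+r^*$ is a sum of squares. If $p$ is homogeneous, they can be chosen with $r+r^*\ne0$.
\end{prop}

\begin{proof}
Take $\sigma=\sum a_i^*a_i\in I+I^*$ with some $a_i\notin I$. Changing the $a_i$ by elements of $I$ keeps $\sigma$ in $I+I^*$, so we may assume that each $a_i$ is nonzero and has least degree in $a_i+I$. Then $\sigma\ne0$ by (B), and
\begin{equation}\label{eq:reduced}
a_i'\ne bp'\quad\text{for every form } b,
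\end{equation}
since otherwise $a_i-bp$ would have smaller degree.

Writing $\sigma=hp+p^*k$ and averaging with the adjoint, we get $\sigma=f^*p+p^*f$ for $f=\frac12(h^*+k)$. Among all $f$ that represent $\sigma$ in this way, choose one of least degree, and put $D=\deg f+\deg p$. By (B), $2\deg a_i\le D$ for all $i$. The terms of degree $D$ therefore give
\begin{equation}\label{eq:top}
(f')^*p'+(p')^*f'=\sum_{2\deg a_i=D}(a_i')^*a_i'.
\end{equation}

Suppose $\deg p\le\deg f$, and apply Lemma \ref{lem:div} to \eqref{eq:top} with $(u,v)=(p',f')$. In view of \eqref{eq:reduced} the sum must be empty, so $f'=rp'$ with $r+r^*=0$. But then $f-rp$ also represents $\sigma$ and has smaller degree, a contradiction.

Hence $\deg f<\deg p$. Lemma \ref{lem:div}, now with $(u,v)=(f',p')$, gives $p'=rf'$, where $r$ is nonconstant and $r+r^*$ is a sum of squares. If $p=p'$ and $r+r^*=0$, then $(f')^*p+p^*f'=0$. In that case $f-f'$ represents $\sigma$, again a contradiction.
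\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(2) Suppose, a little more generally, that $p=rf$, where $r$ is nonconstant and $r+r^*=\sum b_i^*b_i\ne0$. Under \eqref{eq:bad} this holds with $r=s+q$. Then
\[
\sum(b_if)^*(b_if)=f^*p+p^*f\in I+I^*.
\]
By (B), $\deg b_i\le\frac12\deg r<\deg r$. So some $b_if$ is nonzero and has degree less than $\deg p$. It lies outside $I$, and $I$ is not real.

\smallskip
(1) If $p$ is homogeneous and $I$ is not real, Proposition \ref{prop:lead} gives $p=(s+q)f'$ with $s=\frac12(r+r^*)$ and $q=\frac12(r-r^*)$. Here $s$ is a sum of squares, and it is a nonzero form of positive degree. The converse is (2).

\smallskip
(3) Since $p+p^*=(a+b)+(a+b)^*$ and $a+b$ is analytic, each of the equations
\[
p=a-a^*+c,\qquad p=b^*-b+c,\qquad p+p^*=2c
\]
says that $a+b=c$. If they hold with $c\ne0$, then $I$ is not real, by the proof of (2) with $r=cp$ and $f=1/c$.

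Conversely, suppose $I$ is not real, and take $f$ and $r$ from Proposition \ref{prop:lead}. Call a word \df{mixed} if it contains both a starred and an unstarred letter. No mixed word occurs in $p$, whereas by (B) one occurs in every nonconstant sum of squares.

Suppose $f$ is nonconstant, and fix a word of $f'$. By (A), every word of $r$ followed by this word occurs in $p'=rf'$, so $r$ is analytic or antianalytic. Then $r$ and $r^*$ have no word in common, and $r+r^*$ is a nonconstant sum of squares with no mixed word. This is impossible, so $f$ is constant. Now $f\cdot(p+p^*)$ is a nonzero sum of squares with no mixed word. Hence $p+p^*$ is a nonzero constant.
\qed

\subsection{The Test by Irreducible Factors}

The following is \cite[Theorem 3.11]{CHKMN}, whose two cases correspond to even and odd $\ell$. It takes one further application of Lemma \ref{lem:div}.

\begin{cor}\label{cor:factors}
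Let $p=p_1\cdots p_k$ be homogeneous, with each $p_i$ nonconstant and irreducible. Then $I$ fails to be real if and only if there is an $\ell\in\{1,\dots,k\}$ such that, with $j=\lfloor\ell/2\rfloor$,
\begin{enumerate}[\rm (i)]
\item $p_i$ is a scalar multiple of $p_{\ell+1-i}^*$ for $1\le i\le j$, and
\item if $\ell$ is odd, one of $\pm(p_{j+1}+p_{j+1}^*)$ is a nonzero sum of squares.
\end{enumerate}
\end{cor}

\begin{proof}
Factors of a nonzero form are forms, as one sees by comparing highest and lowest degrees. The ordered list of irreducible factors is unique up to scalars. This is classical \cite{Co}, and it also follows from the map $\rho$ in Lemma \ref{lem:div}. Indeed, suppose $yu=zv\ne0$ for forms $y,z$ and nonconstant irreducible forms $u,v$ with $\deg u\le\deg v$. Then $z\rho(v)=0$, so $u$ is a right factor of $v$ and hence a scalar multiple of it. Cancel and repeat.

Suppose $I$ is not real. By Theorem \ref{thm:main}(1) and this uniqueness, $r+r^*$ is a nonzero sum of squares for some $r=\lambda p_1\cdots p_\ell$ with $\ell\ge1$ and $\lambda\in\R$. By (B) it is a sum of squares of forms of degree $\frac12\deg r$. Write $r=u^*v$, where
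\[
u^*=\lambda p_1\cdots p_j,\qquad v=p_{j+1}\cdots p_\ell.
\]
If $\deg v<\deg u$, Lemma \ref{lem:div} would make $v$ a proper right factor of $u$, although $v$ has at least as many irreducible factors as $u$. So $\deg u\le\deg v$, and the lemma gives $v=tu$ with $t+t^*$ a nonzero sum of squares. Comparing irreducible factors in $v=tu$ yields (i) and (ii).

Conversely, assume (i) and (ii). Then $p_1\cdots p_\ell$ is a scalar multiple of $r=u^*tu$, where $u^*=p_1\cdots p_j$, and where $t=1$ or $t=\pm p_{j+1}$ is such that $t+t^*$ is a nonzero sum of squares. So $r+r^*$ is a nonconstant sum of squares, and Theorem \ref{thm:main}(2) applies.
\end{proof}

\end{document}
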